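\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)}}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Zp}{\mathbb Z_p}
\newcommand{\Qp}{\mathbb Q_p}
\newcommand{\Qpbar}{\overline{\mathbb Q}_p}
\newcommand{\KK}{\mathbb K}
\newcommand{\Go}{G^{\circ}}
\newcommand{\Ker}{\operatorname{Ker}}
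\newcommand{\GL}{\operatorname{GL}}

\title{Conjugacy of Elements and Subgroups in Recursively Presented Virtually Soluble Minimax Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Brescia, Ingrosso and Trombetti recently solved the Conjugacy Problem for recursively presented finitely generated virtually soluble groups of finite Pr\"ufer rank. These groups are minimax. We remove the hypothesis of finite generation and pass from elements to subgroups: in every recursively presented virtually soluble minimax group one can decide simultaneous conjugacy, conjugacy of finitely generated subgroups, and membership in double cosets of finitely generated subgroups. In an arbitrary virtually soluble minimax group, these problems have the Turing degree of the Word Problem. We also show that ``minimax'' cannot be weakened to ``finite Pr\"ufer rank'', that a conjugacy algorithm cannot be computed from a word algorithm, and that no computable time bound holds for all such groups with polynomial-time Word Problem.
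\end{abstract}

\section{Introduction}

For general groups the Conjugacy Problem may be strictly harder than the Word Problem, and this happens even among finitely presented residually finite groups \cite{Miller71}. It is therefore natural to look for classes of groups in which the two problems are always equivalent, and in which the equivalence survives when elements are replaced by tuples or by subgroups.

Virtually polycyclic groups form such a class, because everything can be read in their finite quotients. These quotients separate conjugacy classes of elements (Remeslennikov \cite{Remeslennikov69}, Formanek \cite{Formanek76}), conjugacy classes of subgroups (Grunewald and Segal \cite{GS78}), and double cosets (Lennox and Wilson \cite{LW79}). Minimax groups, in which quasicyclic factors are also allowed, behave differently. They need not be residually finite, and uncountably many of the finitely generated ones have undecidable Word Problem (see \cite[Section~1]{KL20}).

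A finitely generated virtually soluble group is minimax exactly when it has finite Pr\"ufer rank \cite[Section~9.3]{LR04}. For recursively presented groups of this kind, Cannonito and Robinson \cite{CR84} solved the Word Problem, and Robinson \cite{Robinson86} decided membership in a fixed recursively enumerable subgroup and conjugacy to a fixed element. Brescia, Ingrosso and Trombetti \cite{BIT26} then solved the full Conjugacy Problem, answering Problem~9.52 of the Kourovka Notebook. Their proof starts from a virtually torsion-free minimax cover, which exists for finitely generated groups by a theorem of Kropholler and Lorensen \cite{KL20}. In general there is no such cover. For example, $C_{p^\infty}\rtimes\Z$ has none if a generator of $\Z$ acts as a transcendental $p$-adic unit \cite[Example~1.12]{KL20}.

We call a group \emph{recursively presented} if it is given by a finite or countably infinite sequence of generators and a recursively enumerable set of relators. Our result is the following.

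\begin{maintheorem}
Let $G$ be a recursively presented virtually soluble minimax group, not necessarily finitely generated. Let each of $H,K,K'$ be either $G$ itself or a subgroup given by finitely many generating words. There are algorithms, with these subgroups and the elements below as input, which decide\textnormal:
\begin{enumerate}
\item whether some $h\in H$ satisfies $x_1^h=y_1,\ldots,x_n^h=y_n$\textnormal;
\item whether some $h\in H$ satisfies $K^h=K'$\textnormal;
\item whether $y\in KxH$.
\end{enumerate}
\end{maintheorem}

The theorem of \cite{BIT26} is the case of (i) in which $G$ is finitely generated, $H=G$ and $n=1$. To our knowledge, (ii) and (iii) are new even for finitely presented groups. Outside the polycyclic setting, the closest result to (iii) that we know is Dong's solution of the coset intersection problem in finitely generated abelian-by-cyclic groups \cite{Dong23}.

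\begin{corollary}\label{cor:degree}
Let $G$ be any virtually soluble minimax group, with any generating sequence. Then the Conjugacy Problem of $G$, and each of the three problems in the Main Theorem, is Turing equivalent to the Word Problem of $G$.
\end{corollary}

As in \cite{BIT26}, the algorithms use finitely many data which depend on $G$. One might hope to allow all groups of finite rank, to compute these data from a solution of the Word Problem, or to bound the running time. All three hopes fail.

\begin{theorem}\label{thm:limits}
\leavevmode
\begin{enumerate}
\item There is a torsion-free nilpotent group of finite Pr\"ufer rank with decidable Word Problem and undecidable Conjugacy Problem. Moreover, a recursively presented virtually soluble group of finite Pr\"ufer rank is minimax if and only if all its sections $H/K$, with $H$ and $K$ recursively enumerable, have decidable Conjugacy Problem.
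\item There is a sequence of five-generator soluble minimax groups, all central quotients of one subgroup of $\GL_5(\Q)$, whose Word Problems are uniformly decidable and whose Conjugacy Problems are not.
\item For every computable function $f$ there is a five-generator soluble minimax group whose Word Problem is decidable in polynomial time, while every conjugacy algorithm for it takes more than $f(n)$ steps on some input of length $n$, for infinitely many $n$.
\end{enumerate}
\end{theorem}

The proof of the Main Theorem uses no cover. To every minimax group $H$ we attach a $\Qp$-vector space $T_p(H)$ whose dimension is the number of factors $C_{p^\infty}$ of $H$. The functor $T_p$ is exact and preserves intersections. A subgroup of $G$, which is usually not finitely generated, is then handled through its subspaces $T_p(H)\leq T_p(G)$ and a finite subset which generates all its finite quotients. We show that data of this kind can be computed for stabilizers, so that orbit problems can be solved one after another along a normal series.

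Several ingredients have earlier sources. Lifting by derivation equations goes back to Robinson \cite{Robinson86}. The orbit--stabilizer scheme is standard for polycyclic groups \cite{EO03}, and the affine action attached to a double coset is also well known (see, for instance, \cite{Howie08}). From \cite{BIT26} we take the idea of deciding membership $p$-adically, with the algebraic relations among finitely many $p$-adic numbers treated as fixed data. The space $T_p(H)$ is built from the tensor $p$-completion of \cite{KL20}, and is akin to the inverse limit used there to cover a radicable nilpotent group.

Section~\ref{sec:2} constructs $T_p$ and determines it for finitely generated subgroups. Section~\ref{sec:3} makes the action of $G$ on $T_p(G)$ computable, and Section~\ref{sec:4} treats homomorphisms to abelian groups. Section~\ref{sec:5} solves the orbit problems, from which the Main Theorem follows in Section~\ref{sec:6}. Theorem~\ref{thm:limits} is proved in Section~\ref{sec:7}.

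\section{Preliminaries}\label{sec:2}

This section contains the group theory needed later. Lemma~\ref{lem:series} provides a normal series, Lemma~\ref{lem:dense} a substitute for finite generating sets, and Proposition~\ref{prop:T} the functor $T_p$. Proposition~\ref{prop:fg} gives a formula for its value on a finitely generated subgroup.

A group is \emph{minimax} if it has a finite subnormal series with finite, infinite cyclic or quasicyclic factors. With this definition it is automatically virtually soluble and of finite Pr\"ufer rank. The number $m_p(G)$ of factors $C_{p^\infty}$ is an invariant, additive in extensions, and $G^m=\langle g^m:g\in G\rangle$ has finite index for every $m\geq1$. If $A$ is abelian minimax, then $A/nA$ and $A[n]=\{a:na=0\}$ are finite. If $A$ is also divisible, it is a finite direct sum of quasicyclic groups. If it is torsion, it is the direct sum of a divisible and a finite group, and if it is torsion-free, it is residually finite. See \cite[Chapter~5]{LR04} for these facts.

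We also use that the multiplicative group of a finitely generated field is the product of a finite and a free abelian group. In particular, its subgroups of finite rank are finitely generated. All actions are on the right, and $[x,y]=x^{-1}x^y$.

\begin{lemma}\label{lem:series}
A minimax group $G$ has a normal series $G=G_0\geq\ldots\geq G_\ell=1$, with factors $A_i=G_i/G_{i+1}$, and a normal subgroup $\Go\leq G_1$ of finite index, such that the following hold.
\begin{enumerate}
\item $A_0$ is finite. For $i\geq1$, the group $A_i$ is abelian, and is either torsion, or torsion-free with $A_i\otimes\Q$ an irreducible $G$-module.
\item The subgroup $C$ of elements of $\Go$ centralizing every $A_i$ is nilpotent, and $\Go/C$ is torsion-free abelian.
\item The subgroup $N$ of elements of $\Go$ centralizing every torsion-free $A_i$ is locally nilpotent, and $\Go/N$ is free abelian of finite rank.
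\end{enumerate}
If $G$ is recursively presented, the $G_i$ can be chosen recursively enumerable.
\end{lemma}

\begin{proof}
Choose $m$ such that $G_1=G^m$ is soluble, and refine the derived series of $G_1$ so that each factor is finite, a divisible primary group, or torsion-free and rationally irreducible. Inside an abelian factor $A$, this uses only the torsion subgroup, its primary components, subgroups $nA$, and isolators of finitely generated subgroups. All these operations preserve recursive enumerability.

On each infinite factor, $G$ acts through some $\GL_d(\Q)$ or $\GL_d(\Zp)$. By the Lie--Kolchin--Mal'cev theorem, some $G^*=G^{m'}$ is triangularizable over an algebraic closure in all these representations. Its derived subgroup $U$ acts unipotently, and hence trivially on the rationally irreducible factors. Refine each divisible factor $A$ by the chain $A\geq[A,U]\geq[A,U,U]\geq\ldots$, whose terms are divisible and which reaches $0$. This too preserves recursive enumerability.

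Now $G^*$ induces on each infinite factor an abelian group, whose torsion subgroup is finite because it lies in $\GL_d(\Q)$ or $\GL_d(\Zp)$. So a suitable $\Go=(G^*)^{m''}\leq G_1$ induces a torsion-free abelian group on every factor, and fixes the elements of prime order of every factor. This gives (ii), since the subgroups $C\cap G_i$ form a central series of $C$.

If $A$ is a torsion factor, $\Go$ centralizes $A[p^{k+1}]/A[p^k]$, which embeds in $A[p]$. Hence $N$ is hypercentral, and so locally nilpotent. If $A$ is a torsion-free factor, Clifford's theorem shows that $\Go$ spans a product of number fields in $\operatorname{End}(A\otimes\Q)$. Thus $\Go/N$ is finitely generated.
\end{proof}

A finite subset $X$ of a group $H$ will be called \emph{dense} if it lies in no proper subgroup of finite index.

\begin{lemma}\label{lem:dense}
Let $H$ be a minimax group of Pr\"ufer rank at most $r$.
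\begin{enumerate}
\item Epimorphisms preserve density. If $K\trianglelefteq H$, a dense subset of $K$ together with a lift of a dense subset of $H/K$ is dense in $H$. In particular, $H$ has a dense subset.
\item Let $X$ be dense and let $H$ act on a finite set. Then $\langle X\rangle$ and $H$ induce the same permutations, and the Schreier generators of a point stabilizer in $\langle X\rangle$ are dense in the stabilizer in $H$.
\item If $H$ is abelian, $X$ is dense exactly when $H/\langle X\rangle$ is divisible. In that case, a subgroup $K\supseteq X$ with $m_p(K)=m_p(H)$ for all $p$ is equal to $H$.
\item If $X$ is dense and $H'$ is nilpotent, then the elements $[x,y]^w$, where $x,y\in X$ and $w$ is a word of length at most $r$ in $X$, form a dense subset of $H'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Density means that $H=\langle X\rangle L$ for every normal subgroup $L$ of finite index, and (i)--(iii) follow at once.

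For (iv), since $H'$ is nilpotent, it suffices to show that the given elements span $V=H'/H''(H')^q$ for every prime $q$. As $\dim V\leq r$, the spans obtained from words of length at most $k$ stop growing by $k=r$. So the span in question is invariant under $X$, and by (ii) under $H$. Factoring it out, we obtain a quotient of $H$ with finite derived subgroup, in which the elements of $X$ commute. In this quotient all centralizers of elements have finite index. By density, first the elements of $X$ and then all elements are central. Hence the span is $V$.
\end{proof}

We recall some standard facts about the pro-$p$ completion $J_p$ of a finitely generated nilpotent group $J$ (see \cite[Section~5.1]{KL20}). The functor $J\mapsto J_p$ preserves injections and short exact sequences. It follows that
\begin{equation}\label{eq:cap}
(H\cap K)_p=H_p\cap K_p\qquad(H,K\leq J).
\end{equation}
Indeed, for normal $H$ this expresses the injectivity of $(K/(H\cap K))_p\to(J/H)_p$, and the general case follows along a subnormal chain from $H$ to $J$. For a locally nilpotent group $L$, let $L_p$ be the direct limit of the groups $J_p$, over the finitely generated subgroups $J\leq L$. Exactness and \eqref{eq:cap} pass to the limit.

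A torsion-free locally nilpotent minimax group $L$ is nilpotent. We regard it as a subgroup of its rational Lie algebra $\mathfrak l$, with the Baker--Campbell--Hausdorff product. Each $J_p$ is then the closure of $J$ in $\mathfrak l\otimes\Qp$, and $L_p$ is an open subgroup of $\mathfrak l\otimes\Qp$.

\begin{proposition}\label{prop:T}
For every prime $p$ there is a functor $T_p$ from minimax groups to $\Qp$-vector spaces with the following properties.
\begin{enumerate}
\item $T_p$ preserves injections and short exact sequences, and $\dim T_p(G)=m_p(G)$.
\item $T_p(H\cap K)=T_p(H)\cap T_p(K)$ inside $T_p(G)$, for all $H,K\leq G$.
\item If $L$ is torsion-free nilpotent, $T_p(L)$ is naturally the set of $v\in\mathfrak l\otimes\Qp$ with $\Qp v\subseteq L_p$, with the linear structure induced by $\mathfrak l\otimes\Qp$.
\item If $A$ is torsion abelian, $\operatorname{Aut}(A)$ preserves a $\Zp$-lattice spanning $T_p(A)$.
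\end{enumerate}
\end{proposition}

\begin{proof}
First let $L$ be a locally nilpotent minimax group, and put
\[
T_p(L)=\{(v_n)_{n\geq0}:v_n\in L_p,\ v_{n+1}^p=v_n\}.
\]
Chief factors of $L$ are central, and $L$ acts unipotently on its torsion-free abelian normal sections. Hence every normal series of $L$ refines to one in which each factor is either central and cyclic, or a divisible abelian primary group. In the corresponding series of $L_p$, every non-central factor is a divisible $p$-group $D$. The group $L_p$ acts on $D[p^k]$ through a finite $p$-group, so an element having $p^n$-th roots for all $n$ centralizes $D$. Consequently, the terms of all the sequences in $T_p(L)$ generate a nilpotent group, of class at most $c$, say.

\emph{Linear structure.} Let $\mathfrak f_k$ be the free nilpotent Lie algebra of class $c$ over $\Qp$ on $e_1,\ldots,e_k$, regarded as a group. The closed subgroup $\Phi_n$ generated by the $p^{-n}e_i$ is open, and is the free nilpotent pro-$p$ group of class $c$ on these elements. Moreover $\mathfrak f_k=\bigcup_n\Phi_n$, because the automorphism $e_i\mapsto pe_i$ is contracting. So the $k$-tuples $(v^1,\ldots,v^k)$ in $T_p(L)$ correspond bijectively, by $\varphi(p^{-n}e_i)=v^i_n$, to the homomorphisms $\varphi:\mathfrak f_k\to L_p$ which map each $\Phi_n$ continuously into some $J_p$. For $w\in\mathfrak f_k$ define
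\[
w(v^1,\ldots,v^k)=\bigl(\varphi(p^{-n}w)\bigr)_{n\geq0}.
\]
The composite of a Lie homomorphism $\mathfrak f_l\to\mathfrak f_k$ with $\varphi$ is again a homomorphism of this kind. Hence these operations are compatible with substitution, and they make $T_p(L)$ a Lie algebra over $\Qp$. We need only the vector space. It is independent of $c$ and functorial in $L$.

If $L$ is torsion-free, then $v_n=p^{-n}v_0$ and $\varphi$ is the Lie homomorphism $e_i\mapsto v_0^i$. This proves (iii). If $L$ is torsion abelian, the sequences with $v_0=0$ form the Tate module $\Zp^{m_p(L)}$, which spans $T_p(L)$. This proves (iv).

\emph{Exactness.} Left exactness and (ii) follow from the corresponding properties of $L_p$. To see that $T_p(L)\to T_p(L/K)$ is onto, we may assume by induction that $K$ is central and cyclic, or a divisible abelian primary group. Lift the terms of an element of $T_p(L/K)$ to $u_n\in L_p$. As above, the $u_n$ centralize $K_p$, so the ascending union of the groups $\langle u_n,K_p\rangle$ is abelian. In additive notation, put $a_n=pu_{n+1}-u_n\in K_p$. The sequence $(u_n+b_n)$ lies in $T_p(L)$ provided that $b_n\in K_p$ and $b_n=a_n+pb_{n+1}$. If $K_p$ is divisible, these equations can be solved successively. If it is procyclic, take $b_n=\sum_{j\geq0}p^ja_{n+j}$.

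\emph{The general case.} Put $T_p(G)=T_p(N)$, where $N$ is any locally nilpotent normal subgroup with $G/N$ virtually polycyclic. Such a subgroup exists by Lemma~\ref{lem:series}. Since $T_p$ vanishes on finitely generated nilpotent groups, comparing two choices with their intersection shows that the choice is immaterial. For a homomorphism $f:G\to\widetilde G$ we use $N\cap f^{-1}(\widetilde N)$. Exactness and (ii) are inherited from $N$, and the dimension formula follows by exactness from the finite, cyclic and quasicyclic cases.
\end{proof}

Conjugation makes $T_p(G)$ a $G$-module. If $H$ normalizes $P$, exactness gives $T_p(HP)=T_p(H)+T_p(P)$. Applying (ii) to the graphs of two homomorphisms shows that $T_p$ preserves equalizers. If $x$ also normalizes $P$, the homomorphisms $h\mapsto hP$ and $h\mapsto h^xP$ therefore give
\begin{equation}\label{eq:centralizer}
T_p\bigl(\{h\in H:[x,h]\in P\}\bigr)=\{v\in T_p(H):v^x-v\in T_p(P)\}.
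\end{equation}

\begin{lemma}\label{lem:derived}
If $L$ is nilpotent and minimax, then $T_p(L')$ lies in the span of the vectors $v^y-v$, with $v\in T_p(L)$ and $y\in L$.
\end{lemma}

\begin{proof}
By induction on the class $c\geq2$ and exactness, it suffices to treat $T_p(Z)$, where $Z=\gamma_c(L)$. Put $U=\gamma_{c-1}(L)$ and choose dense subsets $Y_1\subseteq U$ and $Y_2\subseteq L$. Commutation $U\times L\to Z$ is bimultiplicative, and the tensor product of two divisible torsion groups is zero. By Lemma~\ref{lem:dense}(iii), $Z$ is therefore the product of the finitely many subgroups $[L,y]$, $y\in Y_1$, and $[U,y]$, $y\in Y_2$. Each is the image of a homomorphism $\varphi(u)=[u,y]$ with central values. Apply $T_p$ to the factorization $u\mapsto(u,\varphi(u))\mapsto u\varphi(u)=u^y$, in which both maps are homomorphisms. We obtain $T_p(\varphi)(v)=v^y-v$.
\end{proof}

Keep the notation of Lemma~\ref{lem:series}. Let $\tau$ be the torsion subgroup of $N$, let $\mathfrak n$ be the rational Lie algebra of $N/\tau$, and write $\log:N\to\mathfrak n$ for the natural map. By Proposition~\ref{prop:T}, it induces a $G$-equivariant linear map
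\[
\iota_p:T_p(G)\longrightarrow\mathfrak n\otimes\Qp
\]
with kernel $T_p(\tau)$. For $x\in G$, let $E_p(x)\leq T_p(G)$ be the sum of the generalized eigenspaces of $x$ whose eigenvalues are not $p$-adic units. This sum is defined over $\Qp$. The next statement is in the spirit of the criteria for compact generation of soluble $p$-adic groups (see \cite{Abels87}).

\begin{proposition}\label{prop:fg}
Let $H\leq\Go$ be generated by a finite set $X$, and let $\mathfrak h$ be the $\Q$-span of $\log(H\cap N)$. Then $T_p(H)$ is the $H$-submodule of $T_p(G)$ generated by the subspaces
\[
E_p(x)\cap\iota_p^{-1}(\mathfrak h\otimes\Qp),\qquad x\in X.
\]
\end{proposition}

\begin{proof}
We first show that the displayed subspace equals $E_p(x)\cap T_p(H)$, which it clearly contains. Let $\overline L$ be the image of $H\cap N$ in $N/\tau$. Then $\overline L_p$ is an open $x$-invariant subgroup of $\mathfrak h\otimes\Qp$, so it contains the subspaces contracted by $x$ and by $x^{-1}$. Both lie in $T_p(\overline L)=\iota_pT_p(H)$, by Proposition~\ref{prop:T}(iii). Their sum is the part of $\mathfrak h\otimes\Qp$ belonging to non-unit eigenvalues. Hence, for $v$ in the displayed subspace, there is $v'\in E_p(x)\cap T_p(H)$ with $\iota_pv=\iota_pv'$. All eigenvalues of $x$ on $T_p(\tau)$ are units, by Proposition~\ref{prop:T}(iv) applied to the factors of the series $\tau\cap G_i$. So $v=v'$.

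If the proposition fails, $T_p(H)$ therefore has an irreducible quotient $V$ on which all eigenvalues of all $x\in X$ are units. Put $L=H\cap C$. The group $H/L$ is finitely generated abelian, so $T_p(L)=T_p(H)$. The normal subgroup $L$ acts unipotently on $T_p(H)$, hence trivially on $V$. Thus $H$ acts on $V$ by finitely many commuting generators which, with their inverses, are integral over $\Zp$. It follows that $V$ is not a finitely generated $\Zp[H/L]$-module.

On the other hand, $V$ is a quotient of $T_p(L/L')$ by Lemma~\ref{lem:derived}. The $\Z[H/L]$-module $L/L'$ is finitely generated, hence Noetherian, so its torsion subgroup has finite exponent. If $M$ is its torsion-free quotient, then $T_p(L/L')=T_p(M)$ is a submodule of the Noetherian $\Zp[H/L]$-module $M\otimes\Zp$. This is a contradiction.
\end{proof}

\section{Effective data for the fixed group}\label{sec:3}

We now bring in the recursive presentation. Lemma~\ref{lem:word} solves the Word Problem, and Lemma~\ref{lem:field} provides exact arithmetic for the action of $G$ on $T_p(G)$. We then specify how subgroups are represented in the algorithms.

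\begin{convention}\label{conv}
Until the end of Section~\ref{sec:6}, $G$ is a fixed recursively presented minimax group. We fix a bound $r$ for its rank, the finite set $\pi=\{p:m_p(G)>0\}$, and subgroups $G_i,\Go,N,C$ as in Lemma~\ref{lem:series}, with each $G_i$ recursively enumerable. Any finite amount of information depending only on these objects may be built into an algorithm.

A \emph{standard field} is an algebraic closure of some $\Q(t_1,\ldots,t_e)$, $e\geq0$, presented in the usual way as a computable tower of finite extensions.
\end{convention}

\begin{lemma}\label{lem:word}
\leavevmode
\begin{enumerate}
\item Membership is decidable in each $G_i$ and in each fixed subgroup of finite index. In particular, the Word Problem of $G$ is decidable.
\item Every subgroup $L\leq G$ has a finite subset $X$ such that, for every $g\in L$, one can find a sequence
\begin{equation}\label{eq:chain}
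g=g_0,\ g_1,\ \ldots,\ g_k=1,\qquad g_{j+1}=g_j^{n_j}w_j,
\end{equation}
in which $n_j\geq1$ and $w_j$ is a word in $X^{\pm1}$.
\item Every fixed homomorphism from a subgroup of $G$ to $\Q^s$ or to $\mathfrak n$ is computable.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) A subgroup of finite index is a finite union of cosets of some $G^m$, and so is its complement. Both are thus recursively enumerable. An element of a torsion factor $A_i$ is non-trivial exactly when some power of it is one of the finitely many elements of prime order. An element of a torsion-free factor is non-trivial exactly when some multiple of it is a non-trivial integral combination of a fixed maximal independent set. Hence each $G_i\setminus G_{i+1}$ is recursively enumerable, and so is each $G\setminus G_i$.

(ii) Let $X$ contain, for each $i$, elements of $L\cap G_i$ which map to a maximal independent set in the image of $L\cap G_i$ in $A_i$. For $g\in L\cap G_i$, some $g^nw$ then lies in $L\cap G_{i+1}$. So a sequence \eqref{eq:chain} exists, and a search finds one.

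(iii) Roots in $\Q^s$ and in $\mathfrak n$ are unique and computable. Store the values on $X$ and work backwards along \eqref{eq:chain}.
\end{proof}

In particular, we can compute the map $\log$, coordinates in the torsion-free factors $A_i$, and the maps from $\Go$ to $\Go/N$ and $\Go/C$, viewed inside rational vector spaces. The actions of $G$ on $\mathfrak n$ and on $A_i\otimes\Q$ are then computable too.

The series $T_p(G_i)$ has factors $T_p(A_i)$, on which $\Go$ acts through the abelian group $\Go/C$. So we may fix a finite extension $E$ of $\Qp$ and a basis of $T_p(G)\otimes E$ in which $\Go$ is upper triangular. Let $\rho_p:G\to\GL_d(E)$ be the resulting representation. When $G$ is not finitely generated, the entries of $\rho_p(G)$ need not lie in a finitely generated field. We deal with this by the following case of Kneser's theorem \cite{Kneser75}.

\begin{theorem}\label{thm:kneser}
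Let $F\leq E$ be fields of characteristic zero such that $F$ contains all roots of unity of $E$. Let $\Delta\leq E^\times$, and suppose that $\Delta/(\Delta\cap F^\times)$ is torsion. Then every transversal of $\Delta\cap F^\times$ in $\Delta$ is a basis of $F(\Delta)$ over $F$.
\end{theorem}

\begin{lemma}\label{lem:field}
For each $p\in\pi$ there is a subfield $\KK_p\leq\Qpbar$, identified with a standard field, such that $\rho_p$ is a computable map to $\GL_d(\KK_p)$, and such that $\iota_p$ and the subspaces $T_p(G_i)$ are defined over $\KK_p$.
\end{lemma}

\begin{proof}
The field $E$ has only finitely many roots of unity. Hence, for a suitable $G^*=(\Go)^m$, the diagonal entries of $\rho_p(G^*)$ generate a torsion-free minimax group $\Delta$. Take $X\subseteq G^*$ as in Lemma~\ref{lem:word}(ii), and a transversal of $G^*$ in $G$. Let $F\leq E$ be a finitely generated field which contains the roots of unity of $E$ and the matrix entries of $X$ and of the transversal, and over which $\iota_p$ and the $T_p(G_i)$ are defined.

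The group $\Lambda=\Delta\cap F^\times$ is finitely generated, and $\Delta/\Lambda$ is torsion by \eqref{eq:chain}. We may thus write $\Z^s=\Lambda\leq\Delta\leq\Q^s$. Embed $F$ in a standard field $\KK$ which is algebraic over it. By choosing successively compatible $n!$-th roots of the $s$ basis elements, extend the inclusion $\Lambda\to\KK^\times$ to a computable homomorphism $\sigma:\Q^s\to\KK^\times$. By Theorem~\ref{thm:kneser}, the restriction of $\sigma$ to $\Delta$ extends $F$-linearly to a field embedding $F(\Delta)\to\KK$. Extend it to an isomorphism between the algebraic closure $\KK_p$ of $F$ in $\Qpbar$ and $\KK$, and identify these two fields.

The diagonal of $\rho_p(g)$, for $g\in G^*$, is now computable by Lemma~\ref{lem:word}(iii) followed by $\sigma$. An upper triangular matrix with diagonal entries $\lambda_1,\ldots,\lambda_d\in\Delta$ can be recovered from these entries and its $n$-th power, one superdiagonal at a time. Indeed, its $(i,j)$ entry occurs in the $(i,j)$ entry of the power with coefficient $\sum_{a+b=n-1}\lambda_i^a\lambda_j^b$, which is non-zero since $\Delta$ is torsion-free, and the other terms involve only entries nearer the diagonal. Working backwards along \eqref{eq:chain}, we compute $\rho_p(g)\in\GL_d(\KK_p)$ for $g\in G^*$. The transversal then gives all of $G$.
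\end{proof}

\begin{definition}
For $H\leq G$, write $T(H)$ for the family $(T_p(H))_{p\in\pi}$. We say that $T(H)$ is \emph{known} if, for each $p\in\pi$, we have a basis of $T_p(H)\otimes\Qpbar$ with coordinates in $\KK_p$. A \emph{description} of $H$ consists of such bases, a dense subset of $H$, and a program enumerating the words which represent elements of $H$.
\end{definition}

Descriptions of the $G_i$ are fixed data. From a description of $H$ we obtain descriptions of $H^g$ and of $HG_i$, and we know the numbers $m_p(H)$. All linear algebra in $T_p(G)$ is understood to be carried out over $\KK_p$.

\begin{lemma}\label{lem:describe}
Given a finite set $X\subseteq G$, one can compute a description of $H=\langle X\rangle$.
\end{lemma}

\begin{proof}
Only $T(H)$ has to be found. Passing to Schreier generators of $H\cap\Go$, we may assume that $H\leq\Go$. The commutators of $X$ and the relations among the images of $X$ in $\Go/N$ give a finite set $Y$ whose normal closure in $H$ is $H\cap N$. Then $\mathfrak h$ is the smallest $X$-invariant subalgebra of $\mathfrak n$ containing $\log Y$, and it can be computed. The $p$-adic valuations of the diagonal entries of $\rho_p$ are fixed homomorphisms $\Go\to\Q$, so they are computable, and hence so is each $E_p(x)$. Now apply Proposition~\ref{prop:fg}.
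\end{proof}

\section{Kernels and images}\label{sec:4}

In this section we decide membership in the image of a homomorphism to an abelian group, and describe its kernel. The point of Lemma~\ref{lem:member} is that the numbers $m_p$ tell us when an enumeration has gone far enough.

Call an abelian group $M$ \emph{effective} if its elements have finite codes, the group operations are computable, and the lattice of integral relations among finitely many given elements is computable. The groups $\Q^s$ are effective, and so is every torsion group with computable operations and decidable equality. In particular, the $A_i$ with $i\geq1$ are effective. Effectivity passes to subgroups, finite direct powers, and quotients by given finitely generated subgroups.

\begin{lemma}\label{lem:standard}
The additive and multiplicative groups of a standard field are effective.
\end{lemma}

\begin{proof}
For additive relations, express the given elements in a basis of a finite extension of $\Q(t_1,\ldots,t_e)$, clear denominators and compare coefficients. Next, the derivations $\partial_j=\partial/\partial t_j$ extend computably to the field, and $\prod a_i^{n_i}$ is algebraic over $\Q$ exactly when $\sum_in_i\,\partial_ja_i/a_i=0$ for all $j$. So the lattice of such exponent vectors is computable. This reduces the multiplicative problem to computing the relations among finitely many non-zero algebraic numbers, for which there is an algorithm \cite{Masser88,Ge93}.
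\end{proof}

\begin{lemma}\label{lem:member}
Let $B$ be a minimax subgroup of an effective group $M$. Suppose that we are given an enumeration of $B$, the numbers $m_p(B)$, and a dense subset generating a subgroup $\Lambda$. Then one can list representatives of $(B/\Lambda)[n]$ for every $n$, membership in $B$ is decidable, and $M/B$ is effective.
\end{lemma}

\begin{proof}
Since $B/\Lambda$ is divisible, $(B/\Lambda)[n]$ has exactly $\prod_pp^{m_p(B)v_p(n)}$ elements. Enumerate $B$ until all have appeared. An element of infinite order modulo $\Lambda$ is not in $B$, and an element of order $n$ modulo $\Lambda$ is compared with this list. Finally, the lattice of relations of given elements modulo $B$ contains their lattice of relations modulo $\Lambda$, and lies in its saturation. So it is found by finitely many membership tests.
\end{proof}

\begin{lemma}\label{lem:kernel}
Let $H\leq\Go$ be described, and let $f:H\to M$ be a computable homomorphism to an effective group. Suppose that either
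\begin{enumerate}
\item $T(\Ker f)$ is known, or
\item $f(H)$ has finite torsion subgroup.
\end{enumerate}
Then one can describe $\Ker f$ and decide membership in $f(H)$, and $M/f(H)$ is effective.
\end{lemma}

\begin{proof}
Let $X$ be the dense subset of $H$, and put $K=\Ker f$, $B=f(H)$ and $\Lambda=\langle f(X)\rangle$.

(i) Since $m_p(B)=m_p(H)-m_p(K)$, Lemma~\ref{lem:member} applies to $B$. It remains to find a dense subset of $K$. The group $B/\Lambda$ has $q$-torsion only for $q\in\pi$. So we can compute a finite set $X_1$, with $X\subseteq X_1\subseteq H$, whose image in $B/\Lambda$ contains all elements of prime order. The relations among the elements of $f(X_1)$ give a finite set $Y$ generating $K\cap\langle X_1\rangle$ modulo $H'$.

Work additively in $H/H'$. Let $k\in K$ and let $q$ be a prime. By density, $k=a+qh$ with $a\in\langle X\rangle$. Then $qf(h)\in\Lambda$, so $f(h)=f(b)$ for some $b\in\langle X_1\rangle$, and
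\[
k=(a+qb)+q(h-b)\in\langle Y\rangle+qK.
\]
Thus $Y$ is dense in $K/H'$. As $H'\leq C$ is nilpotent, Lemma~\ref{lem:dense}(iv) gives a dense subset of $H'$, and its union with $Y$ is dense in $K$.

(ii) We compute $T(K)$. Since $T(H\cap N)=T(H)$, case (i) applied to $H\to\Go/N$ gives a dense subset $Y$ of $H\cap N$. It spans the rational abelianization, so $\log Y$ generates the Lie algebra $\mathfrak h$ spanned by $\log(H\cap N)$. There is a linear map $f_*:\mathfrak h\to B\otimes\Q$ with $f_*(\log h)=f(h)\otimes1$ for $h\in H\cap N$. It vanishes on $[\mathfrak h,\mathfrak h]$, and so can be computed from $f(Y)$. Since $K$ has finite index in the kernel of $H\to B\otimes\Q$, Proposition~\ref{prop:T}(i),(iii) gives
\[
T_p(K)=\{v\in T_p(H):f_*(\iota_pv)=0\}.\qedhere
\]
\end{proof}

\section{Conjugacy lifting}\label{sec:5}

Let a described subgroup $H$ act on a set $\Omega$. In all the actions considered, points have finite codes, equality of points is decidable, and the action is computable. To \emph{solve the orbit problem at $\omega$} means to compute a description of the stabilizer $H_\omega$, and to decide whether any given $\omega'$ lies in $\omega H$. When it does, a search finds $h$ with $\omega h=\omega'$. An enumeration of $H_\omega$ is always available, so only a dense subset and $T(H_\omega)$ have to be found.

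We first treat linear and affine actions, then elements and cosets, and finally subgroups. Every procedure is uniform in the data named in its statement.

\subsection{Linear and affine actions}

\begin{lemma}\label{lem:reduce}
The orbit problem for $H$ at $\omega$ can be solved in each of the following situations.
\begin{enumerate}
\item The orbit $\omega H$ is finite.
\item It can be solved for $H\cap\Go$ at $\omega$.
\item There is a computable equivariant map $\varphi$ from $\Omega$ to another $H$-set, and the problem can be solved both for $H$ at $\varphi(\omega)$ and for the action of $H_{\varphi(\omega)}$ on the fibre, at $\omega$.
\item $T(H_\omega)$ is known, and for some $H_0\trianglelefteq H$ we have a description of $H_0\cap H_\omega$ and can solve the problem for $H$ on the set of $H_0$-orbits, at $\omega H_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i), apply Lemma~\ref{lem:dense}(ii) and note that $T(H_\omega)=T(H)$. In particular, we can describe $H\cap\Go$ and find a transversal for it. In (ii), we decide for each coset of $H\cap\Go$ whether it contains an element taking $\omega$ to $\omega'$. For $\omega'=\omega$ this gives a transversal of $H_\omega\cap\Go$ in $H_\omega$, which we adjoin to the dense subset. In (iii), move $\omega'$ into the fibre of $\omega$, if possible, and continue with $H_{\varphi(\omega)}$.

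In (iv), $\omega'\in\omega H$ exactly when $\omega'H_0$ lies in the orbit of $\omega H_0$. The stabilizer of $\omega H_0$ is $H_\omega H_0$. Multiply the members of its dense subset by elements of $H_0$ so that they fix $\omega$, and adjoin the dense subset of $H_0\cap H_\omega$. The result is dense in $H_\omega$ by Lemma~\ref{lem:dense}(i).
\end{proof}

\begin{proposition}\label{prop:linear}
Let $H\leq\Go$ be described, let $\KK$ be a standard field, and let $H\to\GL_n(\KK)$ be a computable triangular representation whose diagonal entries generate a group with finite torsion subgroup. Then the orbit problem can be solved for vectors and for subspaces of $\KK^n$.
\end{proposition}

\begin{proof}
Exterior powers reduce subspaces to lines. The position of the leading non-zero coordinate of a line is invariant. After twisting by the inverse of the diagonal character in that position, we may represent the line by its vector with leading coordinate $1$. So it suffices to treat vectors. Applying Lemma~\ref{lem:reduce}(iii) along the invariant flag, we are left with an action
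\[
a*h=\chi(h)a+\delta(h)\qquad(a\in\KK),
\]
where $\chi$ is a diagonal character. Let $a$ be the base point and $a'$ the target.

By Lemmas~\ref{lem:standard} and~\ref{lem:kernel}(ii), we can describe $H_0=\Ker\chi$. On $H_0$ the map $\delta$ is a homomorphism, so we can also describe its kernel $S_0$ and decide membership in $B=\delta(H_0)$. This solves the problem for $H_0$. If $\chi$ is trivial on the dense subset $X$ of $H$, then $\chi(H)$ is divisible with finite torsion, so $H=H_0$. Otherwise choose $x\in X$ with $\chi(x)\neq1$, and move the origin to its fixed point.

Let $W$ be the $\Q$-span of $B$. It is finite-dimensional and invariant under $\chi(H)$. If $B\neq0$, then $k=\Q(\chi(H))$ is therefore a number field, $\chi(H)$ is finitely generated, and $H=\langle X\rangle H_0$. If $B=0$, put $k=\KK$. In both cases $W$ is a $k$-subspace. The commutator $[x,h]$ acts as translation by $(1-\chi(x))\delta(h)$, so $\delta(H)\subseteq W$.

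Suppose that $a\notin W$. As $a*h\equiv\chi(h)a\pmod W$, the stabilizer is $S_0$. There is at most one $\lambda\in k$ with $a'\equiv\lambda a\pmod W$. It is found by rational linear algebra if $B\neq0$, and by division if $B=0$. Decide whether $\lambda=\chi(h)$ for some $h\in H$, and if so whether $a'-a*h\in B$.

Suppose that $a\in W$. If $B=0$, then $a=0$ is fixed by $H$. Otherwise choose $m\geq1$ such that $ma$ and $m\delta(X)$ lie in $B$. The orbit of $a+B$ lies in the finite set $(W/B)[m]$. Also $T(H_a)=T(S_0)$, since $H_a/S_0$ is finitely generated abelian. Lemma~\ref{lem:reduce}(i),(iv) completes the proof.
\end{proof}

\begin{proposition}\label{prop:affine}
Let a described subgroup $H\leq\Go$ act computably on an effective minimax group $M$ by affine maps $a*h=a^h+\delta(h)$. Suppose that\textnormal:
\begin{enumerate}
\item $a^h=a$ for all $a\in M$ and $h\in H\cap C$\textnormal;
\item the linear action of $H$ on $M\otimes\Q$ has finitely generated image\textnormal;
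\item $T(S)$ is known, where $S=\{h\in H:\delta(h)=0\}$.
\end{enumerate}
Then the orbit problem at $0$ can be solved.
\end{proposition}

\begin{proof}
Let $a'$ be the target and $X$ the dense subset of $H$. By (i) and (ii), the linear action on $M\otimes\Q$ has abelian image, generated by $X$. Compute the smallest invariant subspace $V\leq M\otimes\Q$ containing the images of $a'$ and $\delta(X)$. The image $M_1$ of $M$ in $(M\otimes\Q)/V$ is residually finite. In each finite affine $H$-set $M_1/nM_1$, the point $0$ is fixed by $X$, hence by $H$. So $V$ contains the image of $\delta(H)$.

The affine action on $V$ is a linear action on $V\oplus\Q$, which we can triangularize over $\overline\Q$, and Proposition~\ref{prop:linear} applies to it. By Lemma~\ref{lem:reduce}(iii) we may now assume that $M$ is torsion. This replaces $H$ and $X$, but does not change $S$.

Describe $H_0=H\cap C$ by applying Lemma~\ref{lem:kernel}(ii) to $H\to\Go/C$. The group $H_0$ acts by translations, and $T(S\cap H_0)=T(S)\cap T(H_0)$ is known. By Lemma~\ref{lem:kernel}(i) we can describe $S\cap H_0$, and the set $\overline M=M/\delta(H_0)$ of $H_0$-orbits is an effective group. By Lemma~\ref{lem:reduce}(iv), it suffices to solve the problem in $\overline M$. There the stabilizer of $0$ is $SH_0$, and $T(SH_0)=T(S)+T(H_0)$ is known.

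Let $\bar\delta:H\to\overline M$ be induced by $\delta$. Since $H/H_0$ is abelian, $\bar\delta(hx)=\bar\delta(xh)$, that is,
\[
\bar\delta(h)^x-\bar\delta(h)=\bar\delta(x)^h-\bar\delta(x).
\]
Choose $n\geq1$ with $n\bar\delta(X)=0$, and put $f=n\bar\delta$. Each $f(h)$ is fixed by the linear action of $X$. As linear orbits in $\overline M$ are finite, it is fixed by $H$. Hence $f$ is a homomorphism.

The group $\Ker f$ acts affinely on the finite set $\overline M[n]$, and the stabilizer of $0$ is $SH_0$. So $T(\Ker f)=T(SH_0)$ is known. By Lemma~\ref{lem:kernel}(i) we can describe $\Ker f$ and decide whether $na'=f(h)$ for some $h$. If not, $a'$ is not in the orbit. Otherwise replace $a'$ by $a'*h^{-1}\in\overline M[n]$. Every element taking $0$ to this point lies in $\Ker f$, and Lemma~\ref{lem:reduce}(i) finishes the computation.
\end{proof}

\subsection{Elements and cosets}

\begin{theorem}\label{thm:elements}
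Let $H$ and $K$ be described subgroups of $G$.
\begin{enumerate}
\item The orbit problem can be solved for $H$ acting on $G$ by conjugation.
\item Membership in $K$ is decidable, and the orbit problem can be solved for $H$ acting on the right cosets of $K$. In particular, one can describe $H\cap K$.
\item One can decide whether $H=K$.
\end{enumerate}
\end{theorem}

\begin{proof}
In (i) and (ii) we may assume that $H\leq\Go$, by Lemma~\ref{lem:reduce}(ii).

(i) We solve the problem at $xG_i$ in $G/G_i$ by induction on $i$. The set $G/G_1$ is finite. For the step, Lemma~\ref{lem:reduce}(iii) lets us assume that $H$ fixes $xG_i$. The fibre is $xA_i$, and $(xa)^h=x[x,h]a^h$ defines an affine action on $A_i$. Its linear part is conjugation, so the first two hypotheses of Proposition~\ref{prop:affine} hold by Lemma~\ref{lem:series}. The third holds by \eqref{eq:centralizer} with $P=G_{i+1}$.

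(ii) Suppose first that, for every $i$, we can decide membership in $KG_i$ and describe $K\cap G_i$. After conjugating $K$, the base point is the trivial coset. We solve the problem for the cosets of $KG_i$ by induction, and in the step we may assume that $H\leq KG_i$. The fibre is then $A_i/B_i$, where $B_i$ is the image of $K\cap G_i$. This group is effective by Lemma~\ref{lem:member}. If $h=ku$, with $k\in K$ and $u\in G_i$, then
\[
KG_{i+1}\,ah=KG_{i+1}\,a^hu\qquad(a\in G_i).
\]
So the action is affine, with linear part conjugation. The stabilizer is $H\cap KG_{i+1}$, and
\[
T(H\cap KG_{i+1})=T(H)\cap\bigl(T(K)+T(G_{i+1})\bigr)
\]
is known. Hence Proposition~\ref{prop:affine} applies.

The supposition holds for $K=1$. That case shows that, for every described subgroup $H$, we can decide membership in $G_iH$ and describe $H\cap G_i$. So the supposition holds for every described $K$.

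(iii) We claim that $H\leq K$ if and only if $T(H)\subseteq T(K)$ and $K$ contains the dense subsets of all the $H\cap G_i$. If these conditions hold, then $T(H\cap K\cap G_i)=T(H\cap G_i)$ for every $i$. So the image of $H\cap K\cap G_i$ in $A_i$ has the same invariants $m_p$ as the image of $H\cap G_i$, and contains a dense subset of it. The two images coincide by Lemma~\ref{lem:dense}(iii), or by finiteness if $i=0$. Hence $H\cap K=H$. The converse is clear, and the conditions can be tested by (ii).
\end{proof}

\subsection{Subgroups}

By Theorem~\ref{thm:elements}(iii), conjugation of described subgroups is an action of the kind we are considering. One step in its orbit problem is neither linear nor affine, and we treat it first. Subgroups of $A_j$ are described through their preimages in $G_j$.

\begin{lemma}\label{lem:lattice}
Let $A_j$ be torsion-free, and let $H\leq\Go$ and $B,B'\leq A_j$ be described. Suppose that $B'$ and all the $B^h$, $h\in H$, are commensurable with $B$. Then one can decide whether $B'=B^h$ for some $h\in H$, and describe the stabilizer of $B$.
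\end{lemma}

\begin{proof}
We may assume that the $\Q$-span $V$ of $B$ is non-zero. The group $H$ acts on $V$ through $H/(H\cap N)$, which is generated by the dense subset $X$. By the last paragraph of the proof of Lemma~\ref{lem:series}, the $\Q$-algebra $k\leq\operatorname{End}(V)$ generated by $X$ is a product of number fields. Compute its maximal order $\mathcal O$, and put $L=B\mathcal O$ and $L'=B'\mathcal O$.

A non-zero multiple of $\mathcal O$ lies in the $\Z$-span of finitely many elements of $H$. Hence $B$ has finite index in $L$, and $B'$ in $L'$. For every ideal $\mathfrak a$ of finite index in $\mathcal O$, the products of a dense subset of $B$ with a $\Z$-basis of $\mathfrak a$ are dense in $L\mathfrak a$, and $m_p(L\mathfrak a)=m_p(B)$. So Lemma~\ref{lem:member} decides membership in $L\mathfrak a$, and likewise in $L'\mathfrak a$. An inclusion between commensurable groups can be tested on a dense subset. We can therefore find $n\geq1$ with $nL\leq L'$ and $nL'\leq L$, and compute the finite set
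\[
\Sigma=\{\mathfrak p:\ L\mathfrak p\neq L,\ \ v_{\mathfrak p}(x)\neq0\text{ for some }x\in X\}
\]
of maximal ideals of $\mathcal O$. Define $f:H\to\Z^\Sigma$ by $f(h)=(v_{\mathfrak p}(h))_{\mathfrak p\in\Sigma}$.

If $f(h)=0$, the fractional ideal $h\mathcal O$ involves only primes with $L\mathfrak p=L$, so $Lh=L$. As $L$ has finitely many subgroups of any given index, the orbit of $B$ under $\Ker f$ is finite.

Suppose that $\lambda\in k^\times$ and $L\lambda\leq L$. If $v_{\mathfrak p}(\lambda)<0$, then $\mathfrak p^{-1}\subseteq\mathcal O+\lambda\mathcal O$, whence $L\mathfrak p=L$. Thus $v_{\mathfrak p}(\lambda)\geq0$ for $\mathfrak p\in\Sigma$. Taking $\lambda=h^{\pm1}$ shows that the stabilizer of $B$ lies in $\Ker f$. If $B^h=B'$, then $Lh=L'$, and taking $\lambda=nh^{\pm1}$ gives $|v_{\mathfrak p}(h)|\leq v_{\mathfrak p}(n)$ for all $\mathfrak p\in\Sigma$. So only finitely many cosets of $\Ker f$ can contain a solution. Lemma~\ref{lem:kernel}(ii) finds these cosets and describes $\Ker f$, and Lemma~\ref{lem:reduce}(i) does the rest.
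\end{proof}

\begin{theorem}\label{thm:subgroups}
Given described subgroups $H,K,K'$, one can decide whether $K^h=K'$ for some $h\in H$, and describe $N_H(K)$.
\end{theorem}

\begin{proof}
We may assume that $H\leq\Go$. We apply Lemma~\ref{lem:reduce}(iii) to a sequence of equivariant invariants of $K$. After each application, either the answer is negative, or the invariant agrees for $K$ and $K'$ and is fixed by $H$. We then say that it has been \emph{matched}. The normalizer is obtained from the case $K'=K$.

First match the subspaces $T_p(K)$, $p\in\pi$, by Proposition~\ref{prop:linear}. This is possible because the diagonal entries of $\rho_p$ lie in a finite extension of $\Qp$. Next consider the subgroups
\[
K_{j,i}=(K\cap G_j)G_i\qquad(0\leq j<i\leq\ell),
\]
which can be described by Theorem~\ref{thm:elements}. The spaces $T(K_{j,i})$ are determined by $T(K)$, so they are already matched. We match the $K_{j,i}$ in order of increasing $i-j$, ending with $K_{0,\ell}=K$.

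\smallskip
\emph{The case $i=j+1$.} Let $B,B'\leq A_j$ be the images of $K\cap G_j$ and $K'\cap G_j$. If $j=0$, the orbit of $B$ is finite. If $A_j$ is torsion abelian, then $T(B\cap B^h)=T(B)=T(B^h)$ shows that $B$ and $B^h$ are commensurable. They thus have the same divisible part $D$. For a suitable $n$, every $B^h$ then lies between $D$ and $D+A_j[n]$, and the orbit is again finite.

If $A_j$ is torsion-free, match the $\Q$-span of $B$ by Proposition~\ref{prop:linear}, working over $\overline\Q$. Now $B$, $B'$ and the $B^h$ have the same span and the same spaces $T_p$, and so do their pairwise intersections. They are therefore commensurable, and Lemma~\ref{lem:lattice} applies.

\smallskip
\emph{The case $i\geq j+2$.} Put $U=K_{j,i}$, and let $Y$ be a dense subset of $U$. The subgroups
\[
P=U\cap G_{j+1}=K_{j+1,i},\qquad UG_{i-1}=K_{j,i-1},\qquad U\cap G_{i-1}=K_{i-1,i}
\]
are already matched. The group $A=G_{i-1}/K_{i-1,i}$ is effective by Lemma~\ref{lem:member}.

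Consider the subgroups $W$ with $WG_{i-1}=UG_{i-1}$ and $W\cap G_{j+1}=P$. For $u\in U$, the set of $a\in G_{i-1}$ with $ua\in W$ is a single coset $d_W(u)\in A$. The assignment $W\mapsto d_W$ is a bijection onto the derivations $U\to A$ which vanish on $P$, with inverse $d\mapsto\{ua:u\in U,\ a\in d(u)\}$. We regard these derivations as functions on $U/P$, identified with the image of $U$ in $A_j$. The set of zeros of $d_W$ is the subgroup $\Ker d_W=U\cap W$.

Let $M$ consist of the $d_W$ with $T(W)=T(U)$. The corresponding set of subgroups is $H$-invariant, and contains $U$ and $K'_{j,i}$. Since $W/P\simeq U/P$, the condition $T(W)=T(U)$ is equivalent to $T(\Ker d_W)=T(U)$. By Proposition~\ref{prop:T}(ii), $M$ is therefore a group under addition. If $d\in M$ vanishes on $Y$, then $d=0$, by Lemma~\ref{lem:dense}(iii) applied to $U/P$, or by finiteness if $j=0$. So evaluation embeds $M$ in $A^Y$. We code a derivation by a program computing it. Then $M$ is an effective minimax group, and a code for $d_W$ is obtained from an enumeration of $W$ by searching for $a$.

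Conjugating the elements $ua\in W$ by $h\in H$ gives
\[
d_{W^h}=(d_W)^h+d_{U^h},\qquad\text{where}\quad d^h(\bar u)=d\bigl(\bar u^{\,h^{-1}}\bigr)^h\quad(\bar u\in U/P).
\]
This is a computable affine action on $M$, in which $U$ corresponds to $0$. We check the hypotheses of Proposition~\ref{prop:affine}. The first holds because $C$ centralizes $A_j$ and $A_{i-1}$. For the other two, put
\[
H_1=\{h\in H\cap N:[y,h]\in G_{j+1}\text{ for all }y\in Y\}.
\]
The orbits of $N$ on $A_j$ are finite, so $H_1$ has finite index in $H\cap N$, and $T(H_1)=T(H)$. If $A_{i-1}$ is torsion, then $M\otimes\Q=0$. Otherwise $H_1$ centralizes $A$ and the image of $Y$, so its linear action on $M$ is trivial. In both cases the second hypothesis holds.

Finally, let $h\in H_1$. Then $U^h=U$ exactly when $d_{U^h}$ vanishes on $Y$, that is, when $y^{h^{-1}}\in U$ for all $y\in Y$. This says that $[y,h^{-1}]\in U\cap G_{j+1}=P$. Hence $N_H(U)\cap H_1$ is the centralizer in $H_1$ of the finite set $Y$ modulo $P$. By Proposition~\ref{prop:T}(ii) and \eqref{eq:centralizer},
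\[
T_p(N_H(U))=\{v\in T_p(H):v^y-v\in T_p(P)\text{ for all }y\in Y\},
\]
which is computable. Proposition~\ref{prop:affine} now matches $K_{j,i}$.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:6}

A description of $G$ is part of the fixed data, and Lemma~\ref{lem:describe} describes every subgroup given by finitely many generators. Thus (ii) follows from Theorem~\ref{thm:subgroups}. Statement (iii) follows from Theorem~\ref{thm:elements}(ii), since $y\in KxH$ means that $Ky$ lies in the $H$-orbit of $Kx$.

For (i), use Theorem~\ref{thm:elements}(i) to find $h\in H$ with $x_1^h=y_1$, if there is one, and to describe $C_H(x_1)$. Replace each $y_k$ by $y_k^{h^{-1}}$ and $H$ by $C_H(x_1)$, and continue with the remaining $n-1$ pairs. \qed

\begin{proof}[Proof of Corollary~\ref{cor:degree}]
The recursive presentation was used only to enumerate the words representing the identity. Everything else in the algorithms is a finite amount of fixed data. They therefore work for an arbitrary minimax group when this enumeration is supplied by an oracle for the Word Problem. Conversely, $x=1$ is equivalent to each of the following: $x$ is conjugate to $1$; $\langle x\rangle$ is conjugate to the trivial subgroup; $x$ lies in the trivial double coset.
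\end{proof}

\begin{remark}
If $G$ is finitely generated, twisted conjugacy is decidable as well, with the endomorphisms $\varphi,\psi$ as part of the input. Their graphs $\Gamma_\varphi,\Gamma_\psi$ are finitely generated subgroups of $G\times G$, and $y=\varphi(g)^{-1}x\psi(g)$ has a solution exactly when $(1,y)\in\Gamma_\varphi(1,x)\Gamma_\psi$.
\end{remark}

\section{Limits of the Main Theorem}\label{sec:7}

We now prove Theorem~\ref{thm:limits}. Parts (ii) and (iii) use a variant of a group of P.~Hall (see \cite[Example~1.4]{KL20}), in whose central quotients conjugacy compares two $2$-adic valuations.

\begin{proof}[Proof of Theorem~\ref{thm:limits}\textup{(i)}]
Let $S$ be a recursively enumerable non-recursive set, let $p_n$ be the $n$-th prime, and put $A=\langle1/p_n:n\in S\rangle\leq\Q$. Consider the unitriangular $3\times3$ matrices with $(1,2)$ entry in $\Z$ and with $(1,3)$ and $(2,3)$ entries in $A$. They form a torsion-free nilpotent group of finite rank. It is generated by a computable sequence of rational matrices, so its Word Problem is decidable. The matrices $I+p_nE_{12}$ and $I+p_nE_{12}+E_{13}$ are conjugate exactly when $1\in p_nA$, that is, when $n\in S$.

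In the second assertion, one implication is the Main Theorem. Conversely, suppose that $G$ is not minimax. Some $G^m$ is soluble and of finite index, and one of its derived factors is not minimax. Factoring out a finitely generated subgroup gives a recursively presented torsion abelian section $B$ which is not minimax. Since $B$ has finite rank, it has elements of infinitely many prime orders. If its Word Problem is undecidable, we are done. Otherwise compute elements $b_1,b_2,\ldots$ of distinct prime orders. Then $B/\langle b_n:n\in S\rangle$ has undecidable Word Problem.
\end{proof}

Put $R=\Z[1/2]$, and let $\Gamma\leq\GL_5(\Q)$ consist of the block matrices
\[
g=\begin{pmatrix}1&a&c\\0&2^k&b\\0&0&I_3\end{pmatrix},\qquad k\in\Z,\quad a\in R,\quad b,c\in R^3.
\]
Write $x(b)$ and $z(c)$ for the matrices which differ from the identity only in the block $b$ or $c$. The group $\Gamma$ is soluble and minimax, and the $z(c)$ are central. It is generated by five elements: one for $k$, one for $a$, and three for $b$. For $\alpha,\beta\in\Z_2$ put
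\[
\Gamma_{\alpha,\beta}=\Gamma\big/\{z(c_0,c_1,c_2):\ c_1-\alpha c_0\in\Z_2,\ c_2-\beta c_0\in\Z_2\}.
\]
A word of length $n$ gives a matrix whose entries have $O(n)$ bits and denominators dividing $2^n$. Its triviality in $\Gamma_{\alpha,\beta}$ is thus decided in polynomial time from $\alpha$ and $\beta$ modulo $2^n$.

\begin{lemma}\label{lem:hall}
For $r,s\in\Z$, the elements $x(1,r,s)$ and $x(1,r,s)\,z(0,\frac12,0)$ are conjugate in $\Gamma_{\alpha,\beta}$ if and only if $v_2(\alpha-r)<v_2(\beta-s)$.
\end{lemma}

\begin{proof}
One has $x(b)^g=x(2^{-k}b)\,z(-2^{-k}ab)$. So a conjugating element must have $k=0$, and it exists exactly when $z\bigl((0,\frac12,0)-\lambda(1,r,s)\bigr)$ is trivial in $\Gamma_{\alpha,\beta}$ for some $\lambda\in R$. This means that $v_2(\lambda(\alpha-r))=-1$ and $v_2(\lambda(\beta-s))\geq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limits}\textup{(ii)} and \textup{(iii)}]
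Put $\alpha_e=2^t$ if the $e$-th Turing machine halts at step $t$, and $\alpha_e=0$ if it never halts. The residue of $\alpha_e$ modulo $2^n$ is computable from $e$ and $n$, so the groups $\Gamma_{\alpha_e,0}$ have uniformly decidable Word Problem. The elements of Lemma~\ref{lem:hall}, with $r=s=0$, are conjugate exactly when the machine halts. This proves (ii).

For (iii), list the Turing machines as $M_0,M_1,\ldots$, each occurring infinitely often. We run one infinite computation, starting from $r_0=s_0=0$. At stage $k$, write down words for the two elements of Lemma~\ref{lem:hall} with $(r,s)=(r_k,s_k)$. Let $n_k$ be the length of this input, and run $M_k$ on it for $f(n_k)$ steps. Let $t_k$ be the number of steps which the whole computation has made by then, and put
\[
(r_{k+1},s_{k+1})=
\begin{cases}
(r_k+2^{t_k},\,s_k)&\text{if $M_k$ has answered ``not conjugate'',}\\
(r_k,\,s_k+2^{t_k})&\text{otherwise.}
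\end{cases}
\]
The $t_k$ increase strictly, so the limits $\alpha=\lim r_k$ and $\beta=\lim s_k$ exist in $\Z_2$. Their first $n$ digits are determined by the first $n$ steps of the computation. Hence the Word Problem of $\Gamma_{\alpha,\beta}$ is decidable in polynomial time.

By Lemma~\ref{lem:hall}, the elements of stage $k$ are conjugate in the first case and not in the second. So $M_k$ does not give the correct answer within $f(n_k)$ steps. The inputs of different stages are distinct, so $n_k\to\infty$, and (iii) follows.
\end{proof}

\begin{remark}
In part (ii) of the Main Theorem, $K^h=K'$ cannot be replaced by $K^h\leq K'$, even for finitely generated nilpotent groups. Let $P$ be the additive group of integral polynomials of degree at most $d$ in $n$ variables, and let $\Z^n$ act on it by translating the variables. In $P\rtimes\Z^n$, the subgroup generated by $F\in P$ is conjugate into the subgroup of polynomials with zero constant term exactly when $F$ has an integral zero. For suitable fixed $n$ and $d$, this is undecidable \cite{Matiyasevich93}.
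\end{remark}

\begin{thebibliography}{99}

\bibitem{Abels87} H.~Abels, \emph{Finite Presentability of $S$-Arithmetic Groups. Compact Presentability of Solvable Groups}, Lecture Notes in Math. 1261, Springer, 1987.

\bibitem{BIT26} M.~Brescia, E.~Ingrosso and M.~Trombetti, \emph{The Conjugacy Problem for recursively presented virtually soluble groups of finite Pr\"ufer rank}, arXiv preprint, October 2026.

\bibitem{CR84} F.~B. Cannonito and D.~J.~S. Robinson, \emph{The word problem for finitely generated soluble groups of finite rank}, Bull. London Math. Soc. 16 (1984), 43--46.

\bibitem{Dong23} R.~Dong, \emph{Subgroup and coset intersection in abelian-by-cyclic groups}, arXiv:2309.08811.

\bibitem{EO03} B.~Eick and G.~Ostheimer, \emph{On the orbit-stabilizer problem for integral matrix actions of polycyclic groups}, Math. Comp. 72 (2003), 1511--1529.

\bibitem{Formanek76} E.~Formanek, \emph{Conjugate separability in polycyclic groups}, J. Algebra 42 (1976), 1--10.

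\bibitem{Ge93} G.~Ge, \emph{Algorithms Related to Multiplicative Representations of Algebraic Numbers}, Ph.D. thesis, University of California, Berkeley, 1993.

\bibitem{GS78} F.~Grunewald and D.~Segal, \emph{Conjugacy in polycyclic groups}, Comm. Algebra 6 (1978), 775--798.

\bibitem{Howie08} J.~Howie, \emph{A remark on double cosets}, arXiv:0810.1162.

\bibitem{Kneser75} M.~Kneser, \emph{Lineare Abh\"angigkeit von Wurzeln}, Acta Arith. 26 (1975), 307--308.

\bibitem{KL20} P.~H. Kropholler and K.~Lorensen, \emph{Virtually torsion-free covers of minimax groups}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) 53 (2020), 125--171.

\bibitem{LR04} J.~C. Lennox and D.~J.~S. Robinson, \emph{The Theory of Infinite Soluble Groups}, Oxford University Press, 2004.

\bibitem{LW79} J.~C. Lennox and J.~S. Wilson, \emph{On products of subgroups in polycyclic groups}, Arch. Math. (Basel) 33 (1979), 305--309.

\bibitem{Masser88} D.~W. Masser, \emph{Linear relations on algebraic groups}, in: New Advances in Transcendence Theory, Cambridge University Press, 1988, 248--262.

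\bibitem{Matiyasevich93} Yu.~V. Matiyasevich, \emph{Hilbert's Tenth Problem}, MIT Press, 1993.

\bibitem{Miller71} C.~F. Miller III, \emph{On Group-Theoretic Decision Problems and Their Classification}, Ann. of Math. Studies 68, Princeton University Press, 1971.

\bibitem{Remeslennikov69} V.~N. Remeslennikov, \emph{Conjugacy in polycyclic groups}, Algebra i Logika 8 (1969), 712--725.

\bibitem{Robinson86} D.~J.~S. Robinson, \emph{Decision problems for soluble groups of finite rank}, Illinois J. Math. 30 (1986), 197--213.

\end{thebibliography}

\end{document}
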